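\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exm}[Th]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\sEnd}{\underline{End}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\smd}{\underline{mod}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Dsg}{\mathcal{D}_{\rm sg}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
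\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}

\begin{document}

\title{\bf Singularity categories and syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize syzygy-finite artin algebras by the additive structure of their
singularity categories. It follows that every singular equivalence preserves
syzygy-finiteness, and that this property even descends along fully faithful
additive functors between singularity categories. An algebra with radical cube
zero shows that the existence of an additive generator is not a sufficient
condition. For algebras with Hom-finite singularity categories, we also prove the
singular invariance of the Igusa-Todorov property, of Auslander's condition and of
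the finiteness of the global and the finitistic Auslander bound.

\medskip
\noindent MSC2020: Primary 18G80, 16E05; Secondary 16G10, 16E65

\noindent{\it Keywords}: syzygy; singularity category; singular equivalence;
Igusa-Todorov algebra; Auslander condition
\end{abstract}

\section{Introduction}

An artin algebra $R$ is syzygy-finite if, for some $n$, only finitely many
indecomposable modules occur as summands of $n$-th syzygies. Monomial algebras
\cite{Z} and algebras with radical square zero are standard examples. Such
algebras are CM-finite and have finite finitistic dimension, so it is useful to
know which operations on algebras keep this property.

Wei \cite{W1} proved that derived equivalences preserve five classes of artin
algebras: syzygy-finite algebras, Igusa-Todorov algebras, AC-algebras, algebras of
finite finitistic Auslander bound, and algebras satisfying the generalized
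Auslander-Reiten conjecture. The last case was also obtained in \cite{DP,P}. For
finite dimensional algebras over a field, Qin \cite[Proposition 5.1]{Q} extended
the first two cases to singular equivalences of Morita type with level in the
sense of Wang \cite{Wa}. See \cite{ZZ} for the Igusa-Todorov distance under these
equivalences, and \cite{WW} for Auslander bounds under recollements.

The extensions in \cite{Q,ZZ} use the bimodules which define the equivalence. An
arbitrary singular equivalence, that is, a triangle equivalence
$\Dsg(R)\simeq\Dsg(S)$ of singularity categories, comes with no bimodules, and it
need not be of Morita type with level \cite{HQW}. Few invariants of arbitrary
singular equivalences are known. A recent one is the finiteness of the big
finitistic dimension of the opposite algebra, due to Dey and
\v{S}\v{t}ov\'{\i}\v{c}ek; see Kostas \cite{Ko}. The difficulty with
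syzygy-finiteness is that it asks for one integer $n$ which works for all modules,
while an isomorphism in $\Dsg(R)$ only compares syzygies of some unspecified order.

In this paper, we prove that {\em syzygy-finiteness is invariant under every
singular equivalence of artin algebras}. In fact, if there is a fully faithful
additive functor $\Dsg(R)\to\Dsg(S)$ and $S$ is syzygy-finite, then $R$ is
syzygy-finite (Theorem \ref{inv}). The functor need not respect triangles, shifts
or scalars, and the two algebras may have different base rings. This rests on an
intrinsic characterization (Theorem \ref{char}): $R$ is syzygy-finite if and only
if $\Dsg(R)$ has an additive generator $G$ and, over each finitely generated
subalgebra, $\End(G)$ is a direct sum of copies of finitely many modules of finite
length.

One might expect the first of these two conditions to be enough. It is not. We
construct, over any field, an algebra with radical cube zero and a module $V$ such
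that every module has all its sufficiently high syzygies in $\add V$, although no
single order works for all modules (Theorem \ref{example}). The singularity
category of this algebra has an additive generator, but the algebra is not
syzygy-finite.

For the other four classes we obtain a complete answer when the singularity
categories are Hom-finite. In that case singular equivalences preserve
Igusa-Todorov algebras, AC-algebras and the finiteness of the global and the
finitistic Auslander bound (Theorems \ref{IT} and \ref{AC}), while a simple example
shows that they do not preserve the generalized Auslander-Reiten condition
(Example \ref{garc}). We do not decide whether Hom-finiteness can be removed from
Theorems \ref{IT} and \ref{AC}.

Several of our tools are classical. We use the description of the singularity
category as a stabilization \cite{KV,Be}, in the way Chen \cite{C2} did for
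algebras with radical square zero. We also use the left adjoint of the syzygy
functor \cite{AR}, which underlies G\'elinas's delooping level \cite{G}, and the
fact that cohomological functors are fp-injective \cite{Kr}. Our condition on
$\End(G)$ is a strong form of endofiniteness \cite{CB}.

Section 2 fixes the notation. Section 3 studies the singularity category of
sequences of modules, where statements about uniform bounds become statements about
single objects. Section 4 treats syzygy-finite algebras and Section 5 contains the
example. Igusa-Todorov algebras and Auslander's condition are the subjects of
Sections 6 and 7.

\section{Preliminaries}

Let $k$ be a commutative artinian ring and $R$ an artin $k$-algebra. A $k$-module
is called {\em finite} if it has finite length. We write $\md R$ for the category
of finitely generated left $R$-modules, $\smd R$ for its stable category modulo
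projectives, and $\Omega$ for the syzygy functor. All $R$-modules are finitely
generated. Morphisms are composed from right to left. The class $\add X$
(resp., $\Add X$) consists of the direct summands of finite (resp., arbitrary)
direct sums of copies of $X$. An object $G$ is an {\em additive generator} of a
category if the category equals $\add G$. Thus $R$ is syzygy-finite if and only if
$\Omega^n(\md R)\subseteq\add V$ for some $n$ and some module $V$.

For an abelian category $\cA$ with enough projectives, the singularity category
$\Dsg(\cA)$ is the Verdier quotient of the bounded derived category by the bounded
complexes of projectives. We put $\Dsg(R)=\Dsg(\md R)$. There is a canonical functor
$q:\underline{\cA}\to\Dsg(\cA)$, and short exact sequences give triangles.

\begin{Lem}[{\cite{KV}, \cite[Section 3]{Be}}]\label{stab}
There is a natural isomorphism $q(\Omega M)\simeq(qM)[-1]$. Every object of
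$\Dsg(\cA)$ is isomorphic to $(qM)[s]$ for some $M\in\cA$ and $s\ge0$, and the
canonical map
$$\varinjlim_n\ \sHom(\Omega^nM,\Omega^nN)\longrightarrow\Hom(qM,qN)$$
is bijective for all $M,N\in\cA$.
\end{Lem}

We say that a morphism $\Omega^nM\to\Omega^nN$ {\em represents} its image {\em at
level} $n$. The lemma has three consequences which we use freely. Finitely many
objects can be brought to the form $qM$ by one common shift. If idempotents split in
$\underline{\cA}$, then they split in $\Dsg(\cA)$, since an idempotent is represented
by an idempotent at some level. Finally, for $X\in\Dsg(R)$, every finitely generated
$k$-subalgebra of $\End(X)$ is finite.

The functor $\Omega:\smd R\to\smd R$ has the left adjoint
$\mho={\rm Tr}\,\Omega\,{\rm Tr}$ \cite{AR}. If $\eta:Y\to\Omega^n\mho^nY$ is the
unit, then the adjunction isomorphism is
\begin{equation}\label{adj}
\sHom(\mho^nY,M)\xrightarrow{\ \sim\ }\sHom(Y,\Omega^nM),\qquad
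f\mapsto\Omega^n(f)\,\eta .
\end{equation}

The next lemma is well known; compare \cite{L}.

\begin{Lem}\label{lim}
Let $B$ be an artin algebra, $N$ a finitely generated $B$-module and
$C=\End_B(N)^{\rm op}$. Let $L$ be a module in $\Add N$ or a direct limit of modules
in $\add N$. Then $Q=\Hom_B(N,L)$ is a projective left $C$-module and the evaluation
$N\otimes_CQ\to L$ is bijective. In particular, $L\in\Add N$.
\end{Lem}

\begin{proof}
The assertions are clear for $L\in\add N$. Both $\Hom_B(N,-)$ and $N\otimes_C-$
commute with direct sums and direct limits, and flat modules over the artin algebra
$C$ are projective.
\end{proof}

\section{Sequences of modules}

The category $(\md R)^{\N}$ of sequences of modules is abelian with enough
projectives, and its stable category is $(\smd R)^{\N}$. Put
$\cU=\Dsg((\md R)^{\N})$. This is a triangulated category in which idempotents split.
For sequences $X=(X_i)$ and $Y=(Y_i)$, Lemma \ref{stab} reads
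\begin{equation}\label{seq}
\Hom_{\cU}(qX,qY)=\varinjlim_n\ \prod_i\sHom(\Omega^nX_i,\Omega^nY_i).
\end{equation}
So a morphism in $\cU$ is represented at one level in all components.

Taking the $i$-th component gives a triangle functor $\cU\to\Dsg(R)$. In the other
direction, let $\ba=(a_i)$ be a sequence of nonnegative integers. The exact functor
$M\mapsto M^{\ba}=(M^{a_i})_i$ preserves projectives, so it induces a triangle
functor $\Dsg(R)\to\cU$, $Z\mapsto Z^{\ba}$.

\begin{Def}
For a $k$-module $L$, let $\Mat(\bb,\ba;L)$ be the set of sequences of matrices
$f_i\in L^{b_i\times a_i}$ such that all entries of all the $f_i$ lie in one finite
submodule of $L$.
\end{Def}

The functor $\Mat(\bb,\ba;-)$ is exact, because a finite submodule of the image of a
linear map is the image of a finite submodule.

\begin{Lem}\label{mat}
$(1)$ For $Z,Z'\in\Dsg(R)$, taking components gives a bijection
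$$\Hom_{\cU}(Z^{\ba},Z'^{\,\bb})\longrightarrow\Mat(\bb,\ba;\Hom(Z,Z')).$$

$(2)$ The objects $Z^{\ba}$ generate $\cU$ as a triangulated category.
\end{Lem}

\begin{proof}
(1) We may assume that $Z=qM$ and $Z'=qM'$. The $k$-modules
$L_n=\sHom(\Omega^nM,\Omega^nM')$ are finite and have direct limit $L=\Hom(Z,Z')$.
Every finite submodule of $L$ lies in the image of some $L_n$, and the kernel of
$L_n\to L$ is mapped to zero in some $L_{n'}$. Now apply (\ref{seq}).

(2) The radical filtration of a sequence of modules is finite. Each of its factors
is a finite direct sum of sequences $M^{\ba}$ with $M$ simple.
\end{proof}

Suppose now that $\Dsg(R)$ has an additive generator $G$, and put $E=\End(G)$. Let
$\cP_0$ be the full subcategory of $\cU$ with objects $G^{\ba}$, and let $\cP$ be its
closure under direct summands. Then $\cP$ contains $Z^{\ba}$ for every
$Z\in\Dsg(R)$, so $\cP[1]=\cP$. By a $\cP_0$-module we mean a contravariant additive
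functor from $\cP_0$ to abelian groups. Each $X\in\cU$ gives a $\cP_0$-module
$HX=\Hom_{\cU}(-,X)|_{\cP_0}$. For $P\in\cP$, the module $HP$ is projective and
$\Hom(HP,HX)=\Hom_{\cU}(P,X)$.

Let $\cG$ be the class of $\cP_0$-modules $F$ such that $F$ is a quotient of $HP$ for
some $P\in\cP$, and $\Ext^1(F,HX)=0$ for all $X\in\cU$. This class is closed under
extensions and direct summands.

\begin{Lem}\label{const}
Let $L$ be a finitely presented right $E$-module. Then, for each $\bb$, the
$\cP_0$-module $G^{\ba}\mapsto\Mat(\bb,\ba;L)$ belongs to $\cG$.
\end{Lem}

\begin{proof}
Write $L=\Coker\Hom(G,g)$ for a morphism $g:Z_1\to Z_0$ in $\Dsg(R)$, and complete
$g$ to a triangle $Z_2\to Z_1\to Z_0\to$. By Lemma \ref{mat} (1) and the exactness of
$\Mat(\bb,\ba;-)$, the module $F$ in question is the cokernel of $H(g^{\bb})$. The
triangle $Z_2^{\bb}\to Z_1^{\bb}\to Z_0^{\bb}\to$ has all its terms in $\cP$, so
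$$HZ_2^{\bb}\to HZ_1^{\bb}\to HZ_0^{\bb}\to F\to0$$
is the beginning of a projective resolution. Applying $\Hom(-,HX)$ to its first
three terms amounts to applying $\Hom_{\cU}(-,X)$ to the triangle, which gives an
exact sequence. Hence $\Ext^1(F,HX)=0$.
\end{proof}

We obtain the following test for syzygy-finiteness.

\begin{Pro}\label{test}
Assume that $\Dsg(R)=\add G$, and that $\Ker Hf$ and $\Coker Hf$ belong to $\cG$ for
every morphism $f$ in $\cP_0$. Then $R$ is syzygy-finite.
\end{Pro}

\begin{proof}
A morphism in $\cP$ is a direct summand of a morphism in $\cP_0$, so the hypothesis
holds for all morphisms in $\cP$. Let $X$ be the cone of such a morphism $f$. The
exact sequence
$$0\to\Coker Hf\to HX\to\Ker H(f[1])\to0$$
shows that $HX\in\cG$. Choose a triangle $X'\to P\xrightarrow{p}X\to$ with $P\in\cP$
and $Hp$ surjective. As $\cP[1]=\cP$, the map $H(p[-1])$ is surjective too. Therefore
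$0\to HX'\to HP\to HX\to0$ is exact, and it splits because $HX\in\cG$.

Since idempotents split in $\cU$, there is a summand $P'$ of $P$ such that
$HP'\to HX$ is an isomorphism. Using $\cP[1]=\cP$ again, we see that the cone of
$P'\to X$ receives no nonzero morphism from an object of $\cP$. This cone is zero by
Lemma \ref{mat} (2). So $X\in\cP$. We have shown that $\cP$ is a triangulated
subcategory, and Lemma \ref{mat} (2) yields $\cP=\cU$.

Every shift of $G$ is an additive generator, so there is an additive generator of
the form $qM$. If $R$ is not syzygy-finite, we can choose modules $X_i$ with
$\Omega^iX_i\notin\add(\Omega^iM\oplus R)$. The object $q(X_i)_i$ of $\cU=\cP$ is a
retract of some $q(M^{\ba})$. By (\ref{seq}), there is an $n$ such that $\Omega^nX_i$
is a retract of $\Omega^nM^{a_i}$ in $\smd R$ for all $i$. For $i=n$ this is a
contradiction.
\end{proof}

The rest of this section is needed only in Sections 6 and 7. We call $\Dsg(R)$
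{\em Hom-finite} if all its Hom groups are finite $k$-modules. No additive generator
is assumed from here on.

\begin{Pro}\label{unif}
If $\Dsg(R)$ is Hom-finite, then there is an integer $n$ such that, for all
$M,N\in\md R$,

$(1)$ every morphism $qM\to qN$ is represented at level $n$, and

$(2)$ every $f\in\sHom(M,N)$ with $qf=0$ satisfies $\Omega^nf=0$.
\end{Pro}

\begin{proof}
By Lemma \ref{mat} (1), the triangle functor $\cU\to\Dsg(R)^{\N}$ is fully faithful
on the objects $Z^{\ba}$. These are closed under shifts and generate $\cU$, so the
functor is fully faithful by the five lemma. Suppose that, for each $i$, there is a
morphism $g_i:qM_i\to qN_i$ not represented at level $i$. The sequence $(g_i)$ comes
from a morphism in $\cU$, which is represented at some level by (\ref{seq}). This is
absurd, so (1) holds for large $n$. In the same way, morphisms $f_i$ with $qf_i=0$ and
$\Omega^if_i\ne0$ would contradict faithfulness, so (2) holds for large $n$.
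\end{proof}

Fix such an $n$ and put $m=2n$. Let $\cM$ be the category whose objects are the
$R$-modules and whose morphisms $M\to N$ are the morphisms $qM\to qN$. If $f$
represents $g:qM\to qN$ at level $n$, then $\Theta(g)=\Omega^nf$ depends only on $g$.
We get an additive functor
$$\Theta:\cM\to\smd R,\qquad\Theta M=\Omega^mM,$$
such that $\Theta(qf)=\Omega^mf$ and $\Theta(g)$ represents $g$ at level $m$. In
particular, $qM\simeq qN$ implies $\Omega^mM\simeq\Omega^mN$ in $\smd R$. Let
$\cM'\subseteq\cM$ be the full subcategory of $n$-th syzygies. By Proposition
\ref{unif} (1), every morphism in $\cM'$ has the form $qf$.

\begin{Lem}\label{rep}
Assume that $\Dsg(R)$ is Hom-finite.

$(1)$ For $Z\in\Dsg(R)$, the functor $\Hom(Z,q-)$ on $\smd R$ is representable, and
so are its direct summands.

$(2)$ For $Y\in\md R$, the functor $\sHom(Y,\Theta-)$ on $\cM'$ is a direct summand
of $\Hom(q\mho^mY,q-)$.
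\end{Lem}

\begin{proof}
(1) Let $Z=(qN)[s]$ with $s\ge0$. By means of $\Theta$, the group
$\Hom(Z,qM)\simeq\Hom(qN,q\Omega^sM)$ is, naturally in $M$, a retract of
$$\sHom(\Omega^mN,\Omega^{m+s}M)\simeq\sHom(\mho^{m+s}\Omega^mN,M).$$
Retracts of representable functors are representable, since idempotents split in
$\smd R$.

(2) The map $\Hom(q\mho^mY,qM)\to\sHom(Y,\Theta M)$, $g\mapsto\Theta(g)\eta$, is
natural on $\cM$. The inverse of (\ref{adj}) followed by $q$ is a section of it. This
section is natural for morphisms of the form $qf$, hence on $\cM'$.
\end{proof}

\begin{Lem}\label{bound}
Let $\Psi:\Dsg(R)\to\Dsg(S)$ be a triangle functor, where $S$ is an artin algebra
with $\Dsg(S)$ Hom-finite. Then there is a $c\ge0$ such that, for every $M\in\md R$,
we have $\Psi(qM)[-c]\simeq qM'$ for an $n$-th syzygy $M'\in\md S$. Here $n$ is the
integer fixed above for $S$.
\end{Lem}

\begin{proof}
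Let $\cC_c$ be the class of objects isomorphic to $(qN)[c]$ with $N\in\md S$. These
classes are closed under finite direct sums, increase with $c$ and exhaust $\Dsg(S)$.
For a homomorphism $f:N\to N'$, the cone of $qf$ lies in $\cC_1$: make $f$ surjective
by adding a projective module to $N$, and take the kernel.

An extension of $qN_2$ by $qN_1$ is the cone of a morphism $q\Omega N_2\to qN_1$.
This morphism is represented at level $n$, so the extension lies in $\cC_{n+1}$.
Hence extensions of objects of $\cC_c$ lie in $\cC_{c+n+1}$. The images of all
semisimple $R$-modules lie in one $\cC_c$. By the radical filtration, the same holds
for the images of all $R$-modules, with a larger $c$. Increasing $c$ by $n$ makes $M'$
an $n$-th syzygy.
\end{proof}

\section{Syzygy-finite algebras}

\begin{Def}
A $k$-algebra $E$ has {\em finite restriction type} if, for every finitely generated
$k$-subalgebra $B$ of $E$, there is a $B$-module $N$, finite over $k$, such that the
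left $B$-module $E$ belongs to $\Add N$.
\end{Def}

For instance, finite $k$-algebras and directed unions of finite semisimple
$k$-algebras have finite restriction type.

\begin{Pro}\label{nec}
Let $R$ be syzygy-finite.

$(1)$ There are only finitely many subcategories of $\Dsg(R)$ of the form $\add X$.

$(2)$ For each $X\in\Dsg(R)$, the center of $\End(X)$ is finite over $k$.

$(3)$ For each $X\in\Dsg(R)$, the $k$-algebra $\End(X)$ has finite restriction type.
\end{Pro}

\begin{proof}
Let $\Omega^n(\md R)\subseteq\add V$, where $V$ is a direct sum of $r$ indecomposable
modules.

(1) Take any $2^r+1$ objects. After a common shift, they have the form $qM_i$ with
$M_i\in\add V$. Two of the classes $\add M_i$ coincide, and hence so do two of the
classes $\add qM_i$.

(2) We may assume that $X=qM$. Then $E=\End(X)$ is the ascending union of the images
$E_j$ of $\sEnd(\Omega^jM)$ for $j\ge n$. Each $E_j$ is Morita equivalent to a factor
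algebra of $\sEnd(V')$ for a direct summand $V'$ of $V$. So the length of the center
of $E_j$ is at most the length of $\sEnd(V)$. A central element of $E$ is central in
every $E_j$ which contains it, so the same bound holds for the center of $E$.

(3) Let $B$ be a finitely generated subalgebra of $E$. After replacing $M$ by a
syzygy, we may assume that $B$ lies in the image of $A=\sEnd(M)$. Consider the finite
left $A$-module $N=\sHom(V,\Omega^nM)$. For any module $Y$, the isomorphism
(\ref{adj}) factors as
$$\sHom(\mho^nY,M)\longrightarrow\sHom(\Omega^n\mho^nY,\Omega^nM)\longrightarrow
\sHom(Y,\Omega^nM),$$
and both maps are $A$-linear. As $\Omega^n\mho^nY\in\add V$, the middle term is in
$\add N$. Thus $\sHom(Y,\Omega^nM)\in\add N$ for all $Y$. In particular, for $j\ge n$
the left $A$-module
$$\sHom(\Omega^jM,\Omega^jM)\simeq\sHom(\mho^{j-n}\Omega^jM,\Omega^nM)$$
is in $\add N$. The direct limit of these modules is $E$, so $E\in\Add N$ by Lemma
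\ref{lim}. Let $B'\subseteq A$ be the preimage of $B$. Restricting to $B'$ and
applying $B\otimes_{B'}-$, we find that $E\in\Add(B\otimes_{B'}N)$ as a $B$-module.
\end{proof}

We can now recognize syzygy-finite algebras from their singularity categories.

\begin{Th}\label{char}
An artin $k$-algebra $R$ is syzygy-finite if and only if $\Dsg(R)$ has an additive
generator $G$ such that the $k$-algebra $\End(G)$ has finite restriction type.
\end{Th}

\begin{proof}
Let $R$ be syzygy-finite. By Proposition \ref{nec} (1), we can choose $G$ with
$\add G$ maximal. Then $\add(G\oplus X)=\add G$ for all $X$, so $G$ is an additive
generator. Now apply Proposition \ref{nec} (3).

For the converse, put $E=\End(G)$. We check the hypothesis of Proposition \ref{test}.
Let $f:G^{\bb}\to G^{\bc}$ be a morphism in $\cP_0$. By Lemma \ref{mat} (1), it is a
sequence of matrices $f_i$ with entries in one finite subalgebra $B$ of $E$. Choose a
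finite $B$-module $N$ with $E\in\Add N$, and put
$$C=\End_B(N)^{\rm op},\qquad Q=\Hom_B(N,E).$$
Then $C$ is an artin $k$-algebra and $Q$ is a $C$-$E$-bimodule. By Lemma \ref{lim},
$Q$ is projective over $C$, and $N\otimes_CQ\simeq E$ as $B$-$E$-bimodules.

\medskip\noindent{\it Claim: For each finitely generated right $C$-module $Y_0$, the
right $E$-module $Y_0\otimes_CQ$ is finitely presented.}

It suffices to treat $Y_0=C$, by right exactness. A finite presentation of $N$
exhibits $Q$ as the kernel of $\Hom(G,g)$ for a morphism $g:Z_1\to Z_0$ in $\Dsg(R)$.
If $Z_2\to Z_1\to Z_0\to$ is a triangle, then $Q$ is the cokernel of
$\Hom(G,Z_0[-1])\to\Hom(G,Z_2)$. These two $E$-modules are finitely generated
projective, because $G$ is an additive generator. This proves the claim.

\medskip
Fix a decomposition of $Q$ into finitely generated projective $C$-modules, and let
$Q'$ run through its finite partial sums. For a sequence $Y=(Y_i)$ of finitely
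generated right $C$-modules, put
$$\widetilde Y(G^{\ba})=\bigcup_{Q'}\ \prod_i(Y_i\otimes_CQ')^{a_i}\ \subseteq\
\prod_i(Y_i\otimes_CQ)^{a_i},$$
the elements being sequences of row vectors. If $W\subseteq E$ is a finite submodule,
then $Q'W$ lies in another finite partial sum. So right multiplication by matrices
makes $\widetilde Y$ a $\cP_0$-module. The functor $Y\mapsto\widetilde Y$ is exact,
since each $Q'$ is projective and products and directed unions are exact.

Suppose first that $Y=Y_0^{\mathbf d}$ for one finitely generated $C$-module $Y_0$.
The submodules $Y_0\otimes_CQ'$ are finite and exhaust $Y_0\otimes_CQ$. Therefore
\begin{equation}\label{tilde}
\widetilde Y(G^{\ba})=\Mat({\mathbf d},\ba;Y_0\otimes_CQ),
\end{equation}
and $\widetilde Y\in\cG$ by the claim and Lemma \ref{const}. An arbitrary sequence $Y$
has a finite radical filtration, whose factors are finite direct sums of sequences
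$Y_0^{\mathbf d}$ with $Y_0$ simple. By exactness, $\widetilde Y\in\cG$ for every $Y$.

Finally, the matrices $f_i$ have entries in $B$, so they define a morphism
$f_N:N^{\bb}\to N^{\bc}$ of sequences of right $C$-modules. By (\ref{tilde}) and the
isomorphism $N\otimes_CQ\simeq E$, the functor $Y\mapsto\widetilde Y$ sends $f_N$ to
$Hf$. It thus sends the kernel and the cokernel of $f_N$ to those of $Hf$, which
consequently lie in $\cG$.
\end{proof}

The condition in Theorem \ref{char} mentions the base ring. The following lemma lets
us pass from one base ring to another.

\begin{Lem}\label{desc}
Let $Z$ be a commutative $k$-algebra which is an artinian ring and is integral over
$k$. Let $B$ be an artin $k$-algebra, and let $N$ be a $B\otimes_kZ$-module which is
finitely generated over $Z$. Then, as a $B$-module, $N\in\Add Y$ for some $B$-module
$Y$ finite over $k$.
\end{Lem}

\begin{proof}
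We may assume that $Z$ is local, with maximal ideal $\mathfrak m$ and residue field
$K$. The image $k_0$ of $k$ in $K$ is a field over which $K$ is algebraic. Fix a
$K$-basis of each space $\gr^j=\mathfrak m^jN/\mathfrak m^{j+1}N$. For a subfield $F$
of $K$, let $\gr^j_F$ be the $F$-span of this basis. Call $F$ {\em admissible} if it
is a finite extension of $k_0$ and contains all entries of the matrices by which $B$
acts on the spaces $\gr^j$. Every finite subset of $K$ lies in an admissible field.
For a $B$-submodule $Y$ of $N$, let $\gr^jY$ be the image of $Y\cap\mathfrak m^jN$ in
$\gr^j$.

Say that $(Y,F)$ is {\em $t$-good} if $Y$ is a finite $B$-submodule, $F$ is admissible
and $\gr^jY=\gr^j_F$ for all $j<t$. Let $(Y,F)$ be $t$-good, and let $c_l\in Z$ have
residues $\bar c_l$ which are linearly independent over $F$. Then
\begin{quote}
$(*)$ if $y_l\in Y$ and $\sum c_ly_l\in\mathfrak m^sN$ with $s\le t$, then all $y_l$
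lie in $\mathfrak m^sN$.
\end{quote}
Indeed, if all $y_l$ lie in $\mathfrak m^jN$ with $j<s$, then their classes
$\bar y_l\in\gr^j_F$ satisfy $\sum\bar c_l\bar y_l=0$ in $\gr^j=K\otimes_F\gr^j_F$, so
they vanish.

We construct a $t$-good pair for each $t$. For $t=0$, take $Y=0$. Given a $t$-good
pair $(Y,F)$, choose an admissible $F'\supseteq F$ with $\gr^tY\subseteq\gr^t_{F'}$.
Let the $c_l$ lift a basis of $F'$ over $F$, and put $Y'=\sum c_lY$. By $(*)$, we have
$\gr^jY'=\gr^j_{F'}$ for $j<t$, and $\gr^tY'\subseteq\gr^t_{F'}$. Let
$Y''\subseteq\mathfrak m^tN$ be the $B$-submodule generated by lifts of a $k_0$-basis
of $\gr^t_{F'}$. Its image in $\gr^t$ is $\gr^t_{F'}$, as $F'$ is admissible. Then
$(Y'+Y'',F')$ is $(t+1)$-good.

Now take a $t$-good pair $(Y,F)$ with $\mathfrak m^tN=0$, and let the $c_l$ lift a
basis of $K$ over $F$. The sum $\sum c_lY$ is direct by $(*)$. It equals $N$, because
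it has the same associated graded module. Each $c_l$ is a unit, so $c_lY\simeq Y$.
\end{proof}

This brings us to the main result.

\begin{Th}\label{inv}
Let $R$ and $S$ be artin algebras, over possibly different base rings. Assume that
there is a fully faithful additive functor $\Dsg(R)\to\Dsg(S)$. If $S$ is
syzygy-finite, then so is $R$. In particular, of two singularly equivalent artin
algebras, one is syzygy-finite if and only if the other is.
\end{Th}

\begin{proof}
Let $k$ and $k'$ be the base rings of $R$ and $S$. A fully faithful additive functor
preserves and reflects the relation $X\in\add Y$. So Proposition \ref{nec} (1) for $S$
shows that $\Dsg(R)$ has only finitely many subcategories of the form $\add X$. As
before, $\Dsg(R)$ then has an additive generator $G$.

The ring $E=\End(G)$ is a $k$-algebra, and it is also the endomorphism ring of an
object of $\Dsg(S)$. By Proposition \ref{nec}, it has finite restriction type over
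$k'$, and its center $Z$ is finite over $k'$. Thus $Z$ is artinian. It contains the
image of $k$ and is integral over $k$, since finitely generated $k$-subalgebras of $E$
are finite.

Let $B$ be a finitely generated $k$-subalgebra of $E$. The subring $BZ$ is generated
by $Z$ and finitely many further elements, so it is a finitely generated
$k'$-subalgebra. Hence $E\in\Add N$ for a $BZ$-module $N$ which is finite over $k'$,
and therefore finitely generated over $Z$. By Lemma \ref{desc}, the $B$-module $E$
lies in $\Add Y$ for some $Y$ finite over $k$. So $E$ has finite restriction type over
$k$, and Theorem \ref{char} applies.
\end{proof}

A derived equivalence induces a singular equivalence, and so does a singular
equivalence of Morita type with level. Thus Theorem \ref{inv} contains
\cite[Theorem 4.5]{W1} and the syzygy-finite case of \cite[Proposition 5.1]{Q}.
Monomial algebras, algebras with radical square zero and Gorenstein CM-finite algebras
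are syzygy-finite (see \cite{W1}), which gives the following consequence.

\begin{Cor}
Let $R$ be singularly equivalent to a monomial algebra, to an algebra with radical
square zero, or to a Gorenstein CM-finite algebra. Then $R$ is syzygy-finite. In
particular, $R$ is CM-finite and has finite finitistic dimension.
\end{Cor}

\section{An example}

In this section $k$ is a field. We show that the condition on $\End(G)$ cannot be
omitted from Theorem \ref{char}. The idea is to let the syzygy functor imitate an
operation on linear relations which always stabilizes, but not in bounded time.

A {\em relation} on a finite dimensional space $X$ is a subspace $A\subseteq X^4$. We
call it {\em trivial} if $A=Z^4$ for a subspace $Z$ of $X$. Let $x,y\subseteq X^2$ be
the projections of $A$ to the first two and to the last two coordinates. Put
\begin{align*}
U&=\{v\mid(v,0)\in x\text{ and }(u,v)\in x\text{ for some }u\},\\
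U_0&=\{v\mid(v,0)\in x\text{ and }(0,v)\in x\},\\
y'&=\{(v,v')\mid(u,v)\in x,\ (u',v')\in x\text{ and }(u,u')\in y
\text{ for some }u,u'\},
\end{align*}
and define a new relation on $X$ by
$$\varphi(A)=\big((y\times y')\cap U^4\big)+U_0^4 .$$
Trivial relations are fixed by $\varphi$, and $\varphi(A)$ does not change if the
ambient space $X$ is enlarged.

\begin{Lem}\label{phi}
$(1)$ For each relation $A$, the relation $\varphi^n(A)$ is trivial for large $n$.

$(2)$ For each $n$, there is a relation $A$ such that $\varphi^n(A)$ is not trivial.

$(3)$ There are $r\ge1$ and a subspace $L\subseteq(k^4)^r\oplus k^4$ such that, for
all $X$ and $A$,
$$\varphi(A)=\{z\in X^4\mid(z^{(1)},\dots,z^{(r)},z)\in L\otimes X
\text{ for some }z^{(1)},\dots,z^{(r)}\in A\}.$$
\end{Lem}

\begin{proof}
(1) Suppose that $Z_0^4\subseteq A\subseteq Z^4$, as is the case for $Z_0=0$ and $Z=X$.
Let $D$ and $I$ be the two projections of $x$ to $X$. Put $D_0=\{u\mid(u,0)\in x\}$
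and $I_0=\{v\mid(0,v)\in x\}$. Then $x$ induces an isomorphism $D/D_0\simeq I/I_0$,
and $U=D_0\cap I$, $U_0=D_0\cap I_0$. Hence $\dim U/U_0\le\dim D/D_0$. From
$$Z_0\subseteq U_0\subseteq U\subseteq D_0\subseteq D\subseteq Z$$
we conclude that $2\dim U/U_0\le\dim Z/Z_0$. Since
$U_0^4\subseteq\varphi(A)\subseteq U^4$, the assertion follows by iteration.

(2) For endomorphisms $f,g$ of a space $X'$, let
$A(f,g)=\{(u,fu,u',gu')\mid u,u'\in X'\}$. On $X=X'\oplus X'$, define
$$\hat f(u,v)=(0,u),\qquad\hat g(u,v)=(gu,fv).$$
For $A=A(\hat f,\hat g)$ we have $U=0\oplus X'$ and $U_0=0$. Identifying $U$ with
$X'$, we find that $y\cap U^2$ is the graph of $f$ and $y'$ is the graph of $g$. So
$\varphi(A(\hat f,\hat g))=A(f,g)$. By induction, for each $n$ there is an $A$ such
that $\varphi^n(A)$ is the relation $A(0,0)$ on a one-dimensional subspace. This
relation is not trivial.

(3) By definition, $z\in\varphi(A)$ if and only if $z$, together with a fixed number
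of elements of $A$ and of $X$, satisfies a fixed homogeneous linear system with
integer coefficients. Take for $L$ the projection of the solution space over $k$ which
forgets the auxiliary elements of $X$. Forming solution spaces and projections
commutes with $-\otimes X$.
\end{proof}

Consider the quiver with two vertices $1,2$, loops $\alpha_1,\dots,\alpha_r$ at $1$, a
loop $\gamma$ at $2$, and arrows $\beta_1,\dots,\beta_4$ from $2$ to $1$. Let $\Lambda$
be the quotient of its path algebra by all paths of length three, the paths
$\alpha_j\alpha_l$ and $\gamma^2$, and the elements
$$\sum_{j,i}\lambda_{ji}\,\alpha_j\beta_i+\sum_i\mu_i\,\beta_i\gamma,\qquad
\big((\lambda_{ji}),(\mu_i)\big)\in L .$$
Its radical $J$ satisfies $J^3=0$, and $J^2=J^2e_2\simeq((k^4)^r\oplus k^4)/L$. Write
$P_i=\Lambda e_i$, and let $S_1$ be the top of $P_1$. Then $\Omega S_1\simeq S_1^r$.

\begin{Th}\label{example}
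There is a $\Lambda$-module $V$ such that every $N\in\md\Lambda$ satisfies
$\Omega^nN\in\add V$ for all large $n$, and $\Dsg(\Lambda)=\add qV$. However,
$\Lambda$ is not syzygy-finite.
\end{Th}

\begin{proof}
To a relation $A$ on $X$ we attach the submodule
$$M(A)=\Big\{\sum_i\beta_i\otimes z_i\ \Big|\ z\in A\Big\}\oplus(\gamma\otimes X)
\oplus(J^2\otimes X)$$
of $P_2\otimes X$. To a module $N$ we attach the relation
$$\rho(N)=\Big\{z\in(e_2N)^4\ \Big|\ \sum_i\beta_iz_i\in\sum_j\alpha_jN\Big\}$$
on $e_2N$. Both constructions commute with direct sums. We have
$e_2M(A)=\gamma\otimes X\simeq X$, and the defining relations of $\Lambda$ together
with Lemma \ref{phi} (3) give
\begin{equation}\label{rho}
\rho(M(A))=\varphi(A).
\end{equation}

We claim that, if $J^2N=0=\gamma N$, then
\begin{equation}\label{omega}
\Omega N\simeq M(\rho(N))\oplus S_1^t\quad\text{for some }t.
\end{equation}
Put $X=e_2N$. We have $JN\subseteq e_1N$; let $Y$ be a complement of $JN$ in $e_1N$.
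Then $(P_2\otimes X)\oplus(P_1\otimes Y)\to N$ is a projective cover. Its kernel is
$(\gamma\otimes X)\oplus(J^2\otimes X)\oplus K$, where
$$K=\Big\{\sum_i\beta_i\otimes z_i+\sum_j\alpha_j\otimes y_j\ \Big|\
\sum_i\beta_iz_i+\sum_j\alpha_jy_j=0\Big\}.$$
Since $\alpha_jN=\alpha_jY$, the map $K\to X^4$ which records $z$ has image $\rho(N)$.
Its kernel lies in $JP_1\otimes Y$, which is a direct sum of copies of $S_1$. As $J$
annihilates $JP_1\otimes Y$, any linear section of $K\to\rho(N)$ yields (\ref{omega}).

Every submodule of the radical of a projective module is annihilated by $J^2$ and by
$\gamma$. So (\ref{omega}) applies to every syzygy and to every $M(A)$. Using
(\ref{rho}), we obtain
$$\Omega^nM(A)\simeq M(\varphi^n(A))\oplus S_1^{t},\qquad
\Omega^{n+2}N\simeq M(\varphi^n(\rho(\Omega N)))\oplus S_1^{t'}$$
for all $A$, $N$ and $n\ge0$, with suitable $t$ and $t'$.

Let $V=S_1\oplus M(0)\oplus M(k^4)$, where $0$ and $k^4$ are the two trivial relations
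on the space $k$. If $A$ is trivial, then $M(A)\in\add V$. By Lemma \ref{phi} (1), all
high syzygies of a given module lie in $\add V$. Moreover $\add\Omega V=\add V$, so
$\add qV$ is stable under shifts in both directions. Lemma \ref{stab} now gives
$\Dsg(\Lambda)=\add qV$.

Suppose that $\Omega^s(\md\Lambda)\subseteq\add V'$ for some module $V'$. A syzygy of
$V'$ lies in $\add V$, so $\Omega^n(\md\Lambda)\subseteq\add V$ for some $n$. By
(\ref{rho}), the relation $\rho(V)$ is trivial, and hence $\rho(N)$ is trivial for all
$N\in\add V$. Therefore $\varphi^{n+1}(A)=\rho(\Omega^nM(A))$ is trivial for every $A$.
This contradicts Lemma \ref{phi} (2).
\end{proof}

Thus $\Dsg(\Lambda)$ has Rouquier dimension zero. Nevertheless, by Theorem \ref{inv},
it admits no fully faithful additive functor to the singularity category of a
syzygy-finite algebra.

\section{Igusa-Todorov algebras}

Following \cite{W2}, an artin algebra $R$ is {\em Igusa-Todorov} if there are a module
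$V$ and an integer $t$ such that each $M\in\md R$ admits an exact sequence
$0\to V_1\to V_0\to\Omega^tM\to0$ with $V_0,V_1\in\add V$.

In this section and the next, we assume that both singularity categories are
Hom-finite. For Gorenstein algebras this holds by Buchweitz's theorem \cite{Bu}. If
the equivalence is linear over a common base ring, then it is enough to know it for
one of the two algebras.

\begin{Th}\label{IT}
Let $R$ and $S$ be singularly equivalent artin algebras with Hom-finite singularity
categories. If $S$ is Igusa-Todorov, then so is $R$.
\end{Th}

\begin{proof}
Let $\Psi:\Dsg(R)\to\Dsg(S)$ be a triangle equivalence. By Lemma \ref{bound}, after
composing $\Psi$ with a shift, we may assume that each $\Psi(qM)$ is isomorphic to
$qM'$ for an $S$-module $M'$. Let $V$ and $t$ be as in the definition for $S$, and put
$Z=\Psi^{-1}(qV)$. Then every $M\in\md R$ admits a triangle
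$$Z_1\to Z_0\to q\Omega^tM\to\qquad\text{with }Z_0,Z_1\in\add Z.$$

Let $n$, $m$ and $\Theta$ be as in Section 3 for $R$, and write $Z=(qW)[s]$ with
$s\ge0$. An object of $\add qW$ is the image of an idempotent $g$ of some $q(W^d)$. Its
shift by $-m$ is obtained by applying $q$ to the image of the idempotent $\Theta(g)$.
Hence, with $u=t+s+m$, a shift of the triangle above has the form
$$qW_1\to qW_0\to q\Omega^uM\to\qquad\text{with }W_0,W_1\in\add\Omega^mW.$$
Represent the second morphism at level $n$, and add a projective module $P$ to make it
surjective. This gives an exact sequence
$$0\to K\to\Omega^nW_0\oplus P\to\Omega^{n+u}M\to0$$
with $qK\simeq q\Omega^nW_1$. Consequently $\Omega^mK\simeq\Omega^{m+n}W_1$ in
$\smd R$. The horseshoe lemma yields an exact sequence
$0\to V_1\to V_0\to\Omega^{m+n+u}M\to0$ with $V_0$ and $V_1$ in
$\add(\Omega^{2m+n}W\oplus R)$. Neither $W$ nor the integers $m,n,u$ depend on $M$.
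\end{proof}

\section{Auslander's condition}

The {\em Auslander bound} $b(M)$ of $M\in\md R$ is the least $b\ge0$ with the
following property: if $N\in\md R$ and $\Ext^i_R(M,N)=0$ for all large $i$, then
$\Ext^i_R(M,N)=0$ for all $i>b$. If there is no such $b$, then $b(M)=\infty$. The
algebra $R$ is an {\em AC-algebra} if all $b(M)$ are finite. Its {\em global Auslander
bound} is the supremum of all $b(M)$, and its {\em finitistic Auslander bound} is the
supremum of the finite ones \cite{CH,W3}.

Let $\tau$ be the Auslander-Reiten translation and $D$ the usual duality. The
Auslander-Reiten formula gives $\Ext^{i+1}_R(M,\tau Y)\simeq D\sHom(Y,\Omega^iM)$ for
$i\ge0$, and every module is the direct sum of some $\tau Y$ and an injective module.
So $b(M)$ is the least $b\ge0$ such that $\sHom(Y,\Omega^iM)$ vanishes for all $i\ge b$
whenever it vanishes for all large $i$. In particular,
\begin{equation}\label{shift}
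b(\Omega^sM)\le b(M)\le b(\Omega^sM)+s\qquad(s\ge0).
\end{equation}

\begin{Lem}\label{half}
Let $\Psi:\Dsg(R)\to\Dsg(S)$ be a triangle equivalence of Hom-finite categories, and
let $n$ and $m$ be the integers fixed in Section 3 for $S$. Assume that for each
$M\in\md R$ an isomorphism $\Psi(qM)\simeq qM'$ is given, with $M'\in\md S$ an $n$-th
syzygy. Then $b(M')\le b(M)+m$ for all $M$.
\end{Lem}

\begin{proof}
The assignment $M\mapsto M'$ extends through $\Psi q$ to an additive functor from
$\smd R$ to the category $\cM'$ of $S$. Let $Y'\in\md S$. By Lemma \ref{rep} (2), the
functor $M\mapsto\sHom_S(Y',\Theta M')$ is a direct summand of
$$M\mapsto\Hom(q\mho^mY',\Psi qM)\simeq\Hom(\Psi^{-1}q\mho^mY',qM).$$
By Lemma \ref{rep} (1), it is represented by an $R$-module $Y$. Since
$q((\Omega^iM)')\simeq q\Omega^i(M')$, we have
$\Theta((\Omega^iM)')\simeq\Omega^{m+i}(M')$. Hence
$$\sHom_R(Y,\Omega^iM)\simeq\sHom_S(Y',\Omega^{m+i}(M'))\qquad(i\ge0).$$
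If the right hand side vanishes for all large $i$, it therefore vanishes for all
$i\ge b(M)$.
\end{proof}

\begin{Th}\label{AC}
Let $R$ and $S$ be singularly equivalent artin algebras with Hom-finite singularity
categories.

$(1)$ If $S$ is an AC-algebra, then so is $R$.

$(2)$ If $S$ has finite global Auslander bound, then so has $R$.

$(3)$ If $S$ has finite finitistic Auslander bound, then so has $R$.
\end{Th}

\begin{proof}
By Lemma \ref{bound}, there is an equivalence $\Psi$ as in Lemma \ref{half}, and
$b(M')\le b(M)+m$ for all $M\in\md R$. Apply the same two lemmas to $\Psi^{-1}$,
writing $m'$ for the integer $m$ of $R$. We obtain a $c\ge0$ such that, for each $M$,
there is an $R$-module $M''$ with
$$qM''\simeq\Psi^{-1}(qM')[-c]\simeq q\Omega^cM\qquad\text{and}\qquad
b(M'')\le b(M')+m'.$$
Then $\Omega^{m'}M''\simeq\Omega^{m'+c}M$ in $\smd R$, so (\ref{shift}) gives
$b(M)\le b(M'')+m'+c$. Altogether,
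$$b(M')-m\le b(M)\le b(M')+2m'+c .$$
Thus $b(M)$ and $b(M')$ are finite at the same time, and then differ by at most a
constant independent of $M$. All three assertions follow.
\end{proof}

The last class in \cite{W1} consists of the algebras $R$ satisfying the generalized
Auslander-Reiten condition: a module $M$ with $\Ext^i_R(M,M\oplus R)=0$ for all large
$i$ has finite projective dimension. Known results combine to show that this class
is not a singular invariant, even in the Hom-finite case.

\begin{Exm}\label{garc}
Let $k$ be a field and let $\lambda\in k^\times$ have infinite order. The local
self-injective algebra $S=k\langle x,y\rangle/(x^2,y^2,xy-\lambda yx)$ violates the
condition. Indeed, the module $M=S/S(x+y)$ is not projective and satisfies
$\Ext^i_S(M,M)=0$ for $i\ge2$, as observed by Schulz \cite{Sc}. Put
$$R=\begin{pmatrix}k&k\\0&S\end{pmatrix},$$
where the upper right entry is the simple right $S$-module, and let $e_1,e_2$ be the
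diagonal idempotents. The modules annihilated by $e_2$ are projective, and $e_2R$ is
projective over $e_2Re_2=S$. By \cite[Theorem 2.1]{C1}, an idempotent $e$ induces a
triangle equivalence $\Dsg(R)\simeq\Dsg(eRe)$ when the modules annihilated by $e$ and
the $eRe$-module $eR$ have finite projective dimension. So $\Dsg(R)\simeq\Dsg(S)$.

On the other hand, $R$ satisfies the condition. Let $\Ext^i_R(N,R)=0$ for all large
$i$. The module $Re_1$ is simple and projective, so it does not occur in the high
terms of the minimal projective resolution of $N$. These terms are thus sums of copies
of $Re_2$, and the differentials between them have entries in the radical of $S$. The
exact functor $e_1(-)$ sends $Re_2$ to $k$ and these differentials to zero. Hence the
high terms vanish, and $N$ has finite projective dimension.
\end{Exm}

\end{document}
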